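\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RA}{\mathcal{RA}}
\newcommand{\rc}{\mathsf{rc}}
\newcommand{\reach}{\twoheadrightarrow}

\title{Partial Order Convergence and B\"ohm Reduction:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Bahr showed that two forms of infinitary rewriting have the same
  reachability relation in every orthogonal, left-finite term
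  rewriting system: strong convergence in the partial order on terms,
  and strong metric convergence with extra rules that contract
  root-active terms to $\bot$. His proof uses a theory of transfinite
  residuals and complete developments, together with compression and
  postponement theorems for the metric model.

  We prove the theorem directly from the definitions. One induction
  reduces both inclusions to statements about the root of a term. These
  are settled by counting root steps in finite reductions and by a
  step-by-step simulation. The argument also covers almost orthogonal
  systems.
\end{abstract}

\section*{Introduction}

A theory of infinitary term rewriting has to say what a reduction
yields at a limit ordinal. In the metric model \cite{KKSV95}, the
contractions must move ever deeper into the term, and otherwise there
is no result. Kennaway, van Oostrom and de Vries \cite{KOV99} make up
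for the missing results by passing to the \emph{B\"ohm extension} $\B$
of a system $\R$, in which root-active terms may be contracted to a new
constant $\bot$. The partial order model of Bahr \cite{Bahr10,Bahr14}
needs no new rules. It takes a limit inferior, which puts $\bot$ at the
outermost positions where the reduction does not settle down.

The main result of \cite{Bahr14}, Theorem~6.12 there, is that the two
approaches agree. Write $\reach_p$ for strong reachability in $\R$ in
the partial order model, and $\reach_\B$ for strong reachability in
$\B$ in the metric model. If $\R$ is orthogonal and its left-hand sides
are finite, then
\[
  s \reach_p t \quad\text{iff}\quad s \reach_\B t .
\]
To obtain this, Bahr develops residuals across limits, labellings,
paths and traces, existence and uniqueness of complete developments,
and an Infinitary Strip Lemma. He combines these with the Compression
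Lemma of \cite{KKSV95} and with results of \cite{KOV99}, among them the
postponement of $\bot$-steps.

In this paper we prove the same theorem without any of these tools.
The terms $s$ and $t$ may be infinite and may contain $\bot$, there may
be infinitely many rules, right-hand sides may be infinite, and
reductions may have any ordinal length. The proof has three parts:
\begin{itemize}
\item A reduction of one kind can be imitated by the other kind as soon
  as this is possible for single root steps and for reductions that
  keep returning to the root. One proposition covers both directions.
\item A term from which a reduction keeps returning to the root can be
  contracted to $\bot$ in $\B$.
\item A term that can be contracted to $\bot$ in $\B$ reaches $\bot$ in
  the partial order model.
\end{itemize}

It is for the second part that \cite{Bahr14} needs complete
developments, in order to project one transfinite reduction over
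another. We consider instead a number, the \emph{root count} of a term:
the supremum of the numbers of root steps in its \emph{finite}
reductions. This number cannot increase along a transfinite reduction,
it decreases at each root step if it is finite, and a single step
lowers it by at most one. The first two properties show that the term
in question has infinite root count. The third shows that all its
finite reducts do, and this gives root-activeness.

\subsubsection*{Outline}

Section~\ref{sec:prelim} fixes the definitions.
Section~\ref{sec:transfer} reduces the comparison of the two models to
the root, and Section~\ref{sec:count} establishes the properties of the
root count. The theorem is proved in Section~\ref{sec:main}. In
Section~\ref{sec:concl} we discuss the origins of the ideas that we use.

\section{Preliminaries}
\label{sec:prelim}

The notions below are those of \cite{Bahr14}, except that we regard the
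final term as part of a reduction. For general background see
\cite{Terese}.

\subsection{Terms}

Fix a signature $\Sigma$ of symbols of finite arity, an infinite set of
variables, and a fresh constant $\bot$. A \emph{term} is a finite or
infinite term over these. It is \emph{total} if it does not contain
$\bot$. We treat variables as symbols of arity zero. A position $\pi$
is a finite sequence of argument indices, and its length $|\pi|$ is its
\emph{depth}. We write $t(\pi)$ for the symbol and $t|_\pi$ for the
subterm of $t$ at $\pi$, and $t[s]_\pi$ for the result of replacing
that subterm by $s$. A term has only finitely many positions of each
depth. For $d\in\mathbb N$ we write
\begin{itemize}
\item $s =_d t$ if $s$ and $t$ have the same symbols at all positions
  of depth less than $d$;
\item $s \le_\bot t$ if $t(\pi)=s(\pi)$ for all positions $\pi$ of $s$
  with $s(\pi)\neq\bot$;
\item $s \le_d t$ if $t(\pi)=s(\pi)$ for all positions $\pi$ of $s$
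  with $s(\pi)\neq\bot$ and $|\pi|<d$.
\end{itemize}
Each of $s=_d t$ and $s\le_\bot t$ implies $s\le_d t$.

In the partial order $\le_\bot$, the greatest lower bound of a
non-empty set is its common part. It has a symbol $f\ne\bot$ at $\pi$
iff all members have $f$ at $\pi$ and agree at all prefixes of $\pi$.
The least upper bound of a chain has $f\neq\bot$ at $\pi$ iff some
member does. Let $(t_\iota)_{\iota<\lambda}$ be a sequence of terms of
limit length. Its \emph{limit} is $t$ if, for each $d$, we have
$t_\iota =_d t$ for all sufficiently large $\iota$. Its \emph{limit
inferior} is
\[
  \liminf_{\iota\to\lambda} t_\iota
  = \bigsqcup_{\beta<\lambda}\ \bigsqcap_{\beta\le\iota<\lambda} t_\iota .
\]

\begin{fact}[limits]\label{fact:lim}
  \leavevmode
  \begin{enumerate}[label=(\roman*)]
  \item Limit and limit inferior depend only on a tail of the sequence.
    If all $t_\iota$ have the root symbol $f$, both are computed
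    argumentwise below $f$.
  \item If $\lim t_\iota=t$, then $\liminf t_\iota=t$.
  \item If $\liminf t_\iota=t$ and $d\in\mathbb N$, then
    $t\le_d t_\iota$ for all sufficiently large $\iota$.
  \end{enumerate}
\end{fact}
\begin{proof}
  The greatest lower bounds of the tails form a chain, and (i) follows
  from the description of bounds above. For (ii), if all members of a
  tail are $=_d t$, so is their greatest lower bound. For (iii), $t$
  has finitely many non-$\bot$ symbols at depth less than $d$. Hence
  all of them occur in the greatest lower bound of a single tail.
\end{proof}

\subsection{Term Rewriting Systems}

A \emph{term rewriting system} (TRS) is a set of rules $l\to r$, where
$l$ and $r$ are terms over its signature, $l$ is not a variable, and
every variable of $r$ occurs in $l$. An instance $l\sigma$ is a
\emph{redex}, with \emph{contractum} $r\sigma$. Substitutions range over
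all terms, including those with $\bot$. A \emph{step} $s\to_\pi t$
replaces a redex at $\pi$ by its contractum. Its \emph{depth} is
$|\pi|$ and its \emph{context} is $s[\bot]_\pi$. It is a \emph{root
step} if $|\pi|=0$. The \emph{pattern positions} of $l$ are its
non-variable positions.

Throughout, $\R$ is a TRS over $\Sigma$, so its rules do not contain
$\bot$. We assume that it is \emph{left-finite} and \emph{orthogonal}:
its left-hand sides are finite and linear, and its rules do not
overlap. Steps and redexes are those of $\R$ unless we say otherwise.
The absence of overlaps will be used only in the following form:
\begin{enumerate}[label=(O\arabic*)]
\item If $\rho$ is a non-root pattern position of a left-hand side $l$,
  then no instance of $l|_\rho$ is a redex.
\item Each redex has exactly one contractum.
\end{enumerate}
These hold also for infinite instances and instances containing $\bot$.
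Indeed, two finite linear terms with disjoint variables and any common
instance have no clash of function symbols, and so they are unifiable.

\subsection{Two Notions of Reachability}

A \emph{reduction} of length $\alpha$ from $t_0$ to $t_\alpha$ consists
of terms $(t_\iota)_{\iota\le\alpha}$ and steps
$t_\iota\to_{\pi_\iota}t_{\iota+1}$ for $\iota<\alpha$. We denote the
contexts of its steps by $c_\iota$, and we write $\to^*$ for
reachability by finite reductions.

\begin{defi}[root-activeness, B\"ohm extension]
  A total term is \emph{root-active} if each of its finite reducts has
  a finite reduction to a redex. The set of these terms is $\RA$. We
  write $u\prec u'$ if $u'$ arises from $u$ by replacing each
  occurrence of $\bot$ with some root-active term, not necessarily the
  same one each time. Let
  \[
    \RA_\bot=\{u \mid u\prec u' \text{ for some } u'\in\RA\}.
  \]
  The \emph{B\"ohm extension} $\B$ consists of the rules of $\R$ and
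  the \emph{$\bot$-rules} $u\to\bot$ for
  $u\in\RA_\bot\setminus\{\bot\}$.
\end{defi}

By definition, finite reducts of root-active terms are root-active.

\begin{defi}[$p$-reduction, $\B$-reduction]\label{def:conv}
  \leavevmode
  \begin{enumerate}[label=(\roman*)]
  \item A \emph{$p$-reduction} is a strongly $p$-converging reduction
    in $\R$. That is, $t_\lambda=\liminf_{\iota\to\lambda}c_\iota$ for
    each limit ordinal $\lambda\le\alpha$.
  \item A \emph{$\B$-reduction} is a strongly $m$-converging reduction
    in $\B$. That is, for each limit ordinal $\lambda\le\alpha$ we have
    $t_\lambda=\lim_{\iota\to\lambda}t_\iota$, and the depths of the
    steps tend to infinity as $\iota$ approaches $\lambda$.
  \end{enumerate}
  For $X\in\{p,\B\}$, we write $s\reach_X t$ if there is an
  $X$-reduction from $s$ to $t$.
\end{defi}

By Fact~\ref{fact:lim}(i), both kinds of reduction are closed under
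prefixes, suffixes and finite concatenation. For the same reason, a
reduction from $s$ to $t$ can be carried out at a position $\pi$ of any
term $w$, giving a reduction of the same kind from $w[s]_\pi$ to
$w[t]_\pi$.

A reduction is \emph{destructive} if its length is a limit ordinal in
which the indices of its root steps are cofinal. The context of a root
step is $\bot$. So a destructive $p$-reduction ends in $\bot$, and any
sequence of $\omega$ consecutive steps in $\R$ with infinitely many
root steps is a $p$-reduction to $\bot$. No $\B$-reduction is
destructive.

\section{Comparing Reductions at the Root}
\label{sec:transfer}

In this section we show how to rebuild a reduction of one kind as a
reduction of the other kind, working from the root downwards. For this
we restrict reductions to the arguments of a term. To avoid renumbering
the steps, we allow the reduction being analysed to pause.

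\begin{defi}[padded reduction]
  A \emph{padded} $X$-reduction is defined as in
  Definition~\ref{def:conv}, but it may also contain \emph{idle steps},
  for which $t_{\iota+1}=t_\iota$. An idle step has context $t_\iota$
  and depth $\infty$, and it is not a root step.
\end{defi}

Every $X$-reduction is a padded one, and prefixes and suffixes of
padded reductions are padded reductions. As before, a destructive
padded $p$-reduction ends in $\bot$, and no padded $\B$-reduction is
destructive. The relation $\reach_X$ always refers to reductions
without idle steps.

\begin{lem}[restriction to arguments]\label{lem:restrict}
  Let $S$ be a padded $X$-reduction from $s$ to $t$ without root steps.
  Then $s$ and $t$ have the same root symbol, and for each argument
  index $i$ there is a padded $X$-reduction from $s|_i$ to $t|_i$ of
  the same length as $S$.
\end{lem}
\begin{proof}
  By transfinite induction and Fact~\ref{fact:lim}(i), all terms and
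  contexts in $S$ have the root symbol of $s$. Take the $i$-th argument
  of each term. A step at $i\pi$ becomes a step at $\pi$, and any other
  step becomes idle. In both cases the new context is the $i$-th
  argument of the old one, and the depth drops by at most one. The
  conditions at limit ordinals therefore carry over by
  Fact~\ref{fact:lim}(i).
\end{proof}

\begin{prop}[transfer]\label{prop:transfer}
  Let $\{X,Y\}=\{p,\B\}$. Suppose that $s\reach_Y t$ holds whenever
  there is
  \begin{enumerate}[label=(\alph*)]
  \item an $X$-reduction from $s$ to $t$ consisting of one root step, or
  \item a destructive padded $X$-reduction from $s$ to $t$.
  \end{enumerate}
  Then $s\reach_X t$ implies $s\reach_Y t$ for all terms $s,t$.
\end{prop}
\begin{proof}
  Write $s\rhd_\alpha t$ if there is a padded $X$-reduction from $s$ to
  $t$ of length at most $\alpha$. We show by induction on $\alpha$ that
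  $s\rhd_\alpha t$ implies $s\reach_Y t$. We first produce the root
  symbol of $t$:
  \begin{quote}
    $(*)$ If $s\rhd_\alpha t$, then $s\reach_Y u$ for some $u$ that has
    the root symbol of $t$ and satisfies $u|_i\rhd_\alpha t|_i$ for each
    argument index $i$.
  \end{quote}
  Take a reduction witnessing $s\rhd_\alpha t$. Let $\beta$ be the least
  ordinal greater than the indices of all its root steps, and put
  $u=t_\beta$. If $\beta=0$, then $u=s$. If $\beta=\gamma+1$, then
  $s\reach_Y t_\gamma$ by the induction hypothesis, as $\gamma<\alpha$,
  and $t_\gamma\reach_Y u$ by (a). If $\beta$ is a limit ordinal, the
  prefix of length $\beta$ is destructive, and (b) applies. Thus
  $s\reach_Y u$ in each case. The suffix from $u$ to $t$ has no root
  steps, so Lemma~\ref{lem:restrict} gives the rest of $(*)$.

  Now let $s\rhd_\alpha t$. We construct terms $u_0=s,u_1,u_2,\dots$
  such that
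  \[
    u_d=_d t \quad\text{and}\quad
    u_d|_\pi\rhd_\alpha t|_\pi
    \text{ for all positions $\pi$ of $t$ of depth $d$.}
  \]
  Given $u_d$, apply $(*)$ in turn to its finitely many subterms at
  depth $d$. This yields $u_{d+1}$ and a $Y$-reduction $T_d$ from $u_d$
  to $u_{d+1}$. All steps of $T_d$ have depth at least $d$, and all its
  terms and contexts are $=_d t$.

  If only finitely many $T_d$ are non-empty, then $u_d$ is eventually
  constant and hence eventually equal to $t$, so we are done. Otherwise
  the concatenation of $T_0,T_1,\dots$ has a limit length $\lambda$, and
  we give it the final term $t$. The condition at each limit ordinal
  below $\lambda$ is inherited from a finite concatenation. Towards
  $\lambda$ the depths tend to infinity, and both the terms and the
  contexts have the limit $t$. This is the condition at $\lambda$ for
  $Y=\B$ and, by Fact~\ref{fact:lim}(ii), also for $Y=p$.
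\end{proof}

\section{Counting Root Steps}
\label{sec:count}

Condition (b) of Proposition~\ref{prop:transfer} asks us to get from a
destructive reduction of arbitrary length to root-activeness, which is
a property of finite reductions. The following number connects the two.

\begin{defi}[root count]
  The \emph{root count} $\rc(t)\in\mathbb N\cup\{\infty\}$ of a term $t$
  is the supremum of the numbers of root steps in the finite reductions
  in $\R$ that start in $t$.
\end{defi}

Putting a step in front of a finite reduction shows that
\begin{equation}\label{eq:step}
  s\to t \text{ implies } \rc(s)\ge\rc(t),
  \text{ and } \rc(s)\ge\rc(t)+1 \text{ if it is a root step.}
\end{equation}

\subsection{The Root Count at Limits}

A finite reduction inspects only a finite part of its initial term.

\begin{lem}[semicontinuity]\label{lem:semi}
  Let $n\in\mathbb N$ and $\rc(t)\ge n$. Then there is a $d$ such that
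  $\rc(t')\ge n$ whenever $t\le_d t'$. In particular, $t\le_\bot t'$
  implies $\rc(t)\le\rc(t')$.
\end{lem}
\begin{proof}
  Consider a step $u\to_\pi v$ with rule $l\to r$. As $l$ is finite,
  there is an $m$ greater than $|\pi|+|\rho|$ for all positions $\rho$
  of $l$. Suppose that $u\le_{e+m}u'$. Then $u'$ has the pattern of $l$
  at $\pi$. As $l$ is linear, the same rule gives a step
  $u'\to_\pi v'$. Each non-$\bot$ symbol of $v$ at depth less than $e$
  lies outside the contractum, or comes from $r$, or is copied from a
  position of $u$ of depth less than $e+m$. In each case $v'$ has the
  same symbol there. Hence $v\le_e v'$.

  Now take a finite reduction from $t$ with at least $n$ root steps, and
  let $d$ be the sum of the numbers $m$ for its steps. By the above,
  every $t'$ with $t\le_d t'$ has a reduction with steps at the same
  positions.
\end{proof}

\begin{lem}[root count of destructive reductions]\label{lem:destr}
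  If a destructive padded $p$-reduction starts in $s$, then
  $\rc(s)=\infty$.
\end{lem}
\begin{proof}
  We show by induction on $\gamma$ that $\rc(t_\beta)\ge\rc(t_\gamma)$
  for all $\beta<\gamma$. The successor case follows from
  \eqref{eq:step}. Let $\gamma$ be a limit ordinal and
  $n\le\rc(t_\gamma)$ a natural number, and choose $d$ for $t_\gamma$
  and $n$ by Lemma~\ref{lem:semi}. By Fact~\ref{fact:lim}(iii), there is
  an $\iota$ with $\beta<\iota<\gamma$ and
  $t_\gamma\le_d c_\iota\le_\bot t_\iota$. Hence
  $\rc(t_\beta)\ge\rc(t_\iota)\ge n$, as required.

  So the root count never increases along the reduction. If $\rc(s)$
  were finite, it would strictly decrease at each of the infinitely many
  root steps by \eqref{eq:step}, which is impossible.
\end{proof}

\subsection{The Root Count and Parallel Moves}

Next we bound how much a step can lower the root count. A \emph{parallel
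step} $s\Rightarrow t$ simultaneously contracts redexes at a set of
pairwise disjoint positions. The set may be empty. It may also be
infinite, since an infinite right-hand side can copy a redex infinitely
often. A parallel step is either a single root step or \emph{internal},
that is, made up of one parallel step in each argument.

Let $s\Rightarrow t$ and $d\in\mathbb N$. Contracting only the finitely
many redexes of depth less than $d$ gives $s\to^* t'$ with $t=_d t'$. By
Lemma~\ref{lem:semi} and \eqref{eq:step}, we conclude that
\begin{equation}\label{eq:par}
  s\Rightarrow t \text{ implies } \rc(s)\ge\rc(t).
\end{equation}

We need the classical Parallel Moves Lemma for a single pair of steps.

\begin{lem}[parallel moves]\label{lem:pml}
  If $s\to_\pi s'$ and $s\Rightarrow t$, then there is a $t'$ with
  $s'\Rightarrow t'$ and $t\Rightarrow t'$. If $\pi$ is the root, then
  moreover $t=s'$ or there is a root step $t\to t'$.
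\end{lem}
\begin{proof}
  We use induction on $|\pi|$. If both steps are root steps, then $s'=t$
  by (O2), and we take $t'=t$.

  Suppose that one is a root step $l\sigma\to r\sigma$ and the other is
  internal. By (O1), the internal step contracts redexes only at or
  below the variable positions of $l$. As $l$ is linear, it leads to a
  term $l\tau$ with $\sigma(x)\Rightarrow\tau(x)$ for all $x$. Take
  $t'=r\tau$. Then $r\sigma\Rightarrow t'$, and $l\tau\to t'$ is a root
  step.

  If both are internal, then $\pi=i\pi'$ for some $i$. The induction
  hypothesis for $s|_i\to_{\pi'}s'|_i$ and $s|_i\Rightarrow t|_i$ gives
  a term $w$, and we take $t'=t[w]_i$.
\end{proof}

\begin{lem}[loss of at most one root step]\label{lem:loss}
  If $s\Rightarrow t$, then $\rc(s)\le\rc(t)+1$.
\end{lem}
\begin{proof}
  Let $S$ be a finite reduction from $s$ with $n$ root steps. We show
  $n\le\rc(t)+1$ by induction on the length of $S$, for all $s$ and $t$
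  at once. This is trivial if $S$ is empty. Otherwise let $s\to_\pi s'$
  be its first step, let $n'$ be the number of root steps after it, and
  take $t'$ from Lemma~\ref{lem:pml}. The induction hypothesis for
  $s'\Rightarrow t'$ gives $n'\le\rc(t')+1$.

  If $\pi$ is not the root, then $n=n'\le\rc(t)+1$ by \eqref{eq:par}.
  If $\pi$ is the root, then $n=n'+1$, and we need $n'\le\rc(t)$. When
  $t=s'$, this holds by the definition of $\rc$. When there is a root
  step $t\to t'$, we have $n'\le\rc(t')+1\le\rc(t)$ by \eqref{eq:step}.
\end{proof}

\begin{prop}[characterisation of root-activeness]\label{prop:ra}
  For a total term $t$, the following are equivalent:
  \begin{enumerate}[label=(\alph*)]
  \item $t$ is root-active.
  \item A reduction of length $\omega$ with infinitely many root steps
    starts in $t$.
  \item $\rc(t)=\infty$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Given (a), reduce $t$ to a redex and contract it. The result is again
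  root-active, and repeating this gives (b). Clearly (b) implies (c).
  Given (c), every finite reduct of $t$ has infinite root count by
  Lemma~\ref{lem:loss}. In particular, it has a finite reduction to a
  redex, which is (a).
\end{proof}

\section{Equivalence of the Two Notions of Reachability}
\label{sec:main}

It remains to check the hypotheses of Proposition~\ref{prop:transfer} in
each direction.

\subsection{From Destructive Reductions to $\bot$-Rules}

\begin{prop}[destructive reductions yield $\bot$-rules]\label{prop:toB}
  If a destructive padded $p$-reduction starts in $s$, then $s\to\bot$
  is a rule of $\B$.
\end{prop}
\begin{proof}
  By Lemma~\ref{lem:destr}, $\rc(s)=\infty$, and so $s\ne\bot$. By
  Lemma~\ref{lem:semi} and Proposition~\ref{prop:ra}, every total term
  above $s$ in $\le_\bot$ is root-active. Let $s'$ be one such term, for
  instance $s$ with each $\bot$ replaced by a variable. Let $s''$ be $s$
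  with each $\bot$ replaced by $s'$. Both $s'$ and $s''$ are total and
  above $s$, hence root-active. Thus $s\prec s''\in\RA$, which means
  that $s\in\RA_\bot$.
\end{proof}

\subsection{From $\bot$-Rules to Strong $p$-Convergence}

The left-hand side of a $\bot$-rule can reach $\bot$ in two ways.

\begin{exa}
  Take the rules $f(x)\to x$ and $g(x)\to g(x)$, and let
  $w=g(y)\in\RA$. Both $f(w)$ and $g(w)$ are root-active, so $f(\bot)$
  and $g(\bot)$ are in $\RA_\bot$. The first reaches $\bot$ in one step,
  the second by $\omega$ root steps.
\end{exa}

To see that one of the two always happens, we use that a root-active
subterm cannot supply part of the pattern of a redex above it.

\begin{lem}[proper subpatterns]\label{lem:overlap}
  If $\rho$ is a non-root pattern position of a left-hand side $l$ of
  $\R$, then no instance of $l|_\rho$ is root-active.
\end{lem}
\begin{proof}
  By (O1), every redex in an instance of $l|_\rho$ lies at or below a
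  variable position of $l|_\rho$. As $l|_\rho$ is linear, contracting it
  gives another instance of $l|_\rho$. So all finite reducts are such
  instances, and by (O1) none of them is a redex.
\end{proof}

\begin{prop}[$\bot$-rules yield $p$-reductions]\label{prop:toP}
  For each $u\in\RA_\bot$ and each substitution $\sigma$, we have
  $u\sigma\reach_p\bot$.
\end{prop}
\begin{proof}
  Consider any terms $v\prec v'$ and a step $v'\to_\pi w'$ with rule
  $l\to r$. There are two cases.
  \begin{enumerate}[label=(\arabic*)]
  \item $\pi$ is at or below an occurrence of $\bot$ in $v$. The step
    then takes place in one of the inserted root-active terms, which
    stays root-active. Hence $v\prec w'$.
  \item $\pi$ is a non-$\bot$ position of $v$. By
    Lemma~\ref{lem:overlap}, no inserted term has its root in the
    pattern of the redex, so the whole pattern is present in $v$. As $l$
    is linear, $v|_\pi=l\tau$ and $v'|_\pi=l\tau'$, where
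    $\tau(x)\prec\tau'(x)$ for each variable $x$ of $l$. Hence
    $v\to_\pi v[r\tau]_\pi\prec w'$.
  \end{enumerate}
  Now let $u\prec u'\in\RA$. By Proposition~\ref{prop:ra}, there is a
  reduction $u'=u'_0\to u'_1\to\cdots$ with infinitely many root steps.
  Skipping the steps of type (1) and copying those of type (2), we
  obtain terms $u_i\prec u'_i$ with $u_0=u$. If some $u_i$ is $\bot$,
  then $u\to^*\bot$. Otherwise every root step is of type (2), and we
  get a reduction of length $\omega$ from $u$ with infinitely many root
  steps. Applying $\sigma$ preserves steps and their positions, so in
  either case $u\sigma\reach_p\bot$.
\end{proof}

We can now prove Bahr's theorem.

\begin{thm}[strong $p$-reachability equals B\"ohm-reachability]
  \label{thm:main}
  Let $\R$ be an orthogonal, left-finite TRS, and let $\B$ be its B\"ohm
  extension with respect to the root-active terms. For all terms $s$ and
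  $t$, total or not, $s\reach_p t$ iff $s\reach_\B t$.
\end{thm}
\begin{proof}
  We apply Proposition~\ref{prop:transfer} twice.

  Let $X=p$. Condition (a) holds since every rule of $\R$ is a rule of
  $\B$. A destructive padded $p$-reduction ends in $\bot$, so (b) holds
  by Proposition~\ref{prop:toB}.

  Let $X=\B$. A root step in $\B$ is either a step in $\R$ or of the
  form $u\sigma\to\bot$ with $u\in\RA_\bot$. So (a) holds by
  Proposition~\ref{prop:toP}. Condition (b) is vacuous.
\end{proof}

\subsection{Almost Orthogonal Systems}

A left-linear TRS is \emph{almost orthogonal} if its rules overlap only
at the root and all its critical pairs are trivial. Bahr suggested that
his results should extend to such systems, with a modified notion of
path \cite[Section~7]{Bahr14}. The proof above needs no modification.

\begin{cor}[almost orthogonal systems]
  Theorem~\ref{thm:main} also holds for almost orthogonal, left-finite
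  TRSs.
\end{cor}
\begin{proof}
  We have used only left-finiteness, left-linearity, (O1) and (O2).
  Property (O1) holds since there are no overlaps below the root. For
  (O2), a redex for two rules is an instance of the most general common
  instance of their left-hand sides. The two rules give the same
  contractum there, and hence on all its instances.
\end{proof}

Property (O2) cannot simply be dropped. With the rules $a\to a$ and
$a\to b$ we have $a\reach_p\bot$. But no term is root-active, so $\B=\R$
and $a\reach_\B\bot$ fails.

\section{Conclusions}
\label{sec:concl}

Below the root, the partial order model and the metric model decompose
reductions in the same way, so that they only have to be compared at the
root. There, the passage from transfinite to finite reductions can be
made by a number, without transforming the reduction itself. The only
commutation property needed is Lemma~\ref{lem:pml}, which concerns one
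pair of steps.

As in \cite{Bahr14}, Theorem~\ref{thm:main} carries the infinitary
confluence and normalisation of B\"ohm reduction in orthogonal,
left-finite systems \cite{KOV99} over to the partial order model. We
have neither used nor reproved these results, and the same goes for the
compression of reductions to length $\omega$.

\subsubsection*{Related Work}

Theorem~\ref{thm:main} and the notion of a destructive reduction are due
to Bahr \cite{Bahr10,Bahr14}, and we know of no proof other than his. We
keep his plan of trading destructive reductions for $\bot$-steps and
back. The equivalence of (a) and (b) in Proposition~\ref{prop:ra} is
contained in his Propositions~6.8 and~6.9, and filling the occurrences
of $\bot$ as in Proposition~\ref{prop:toB} follows his Proposition~6.3.
That a projection loses at most one root step is observed, for
transfinite reductions, in the proof of his Lemma~6.6. What we add is
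the root count with its semicontinuity, which lets us use this
observation for finite reductions only, and the treatment of both
inclusions by Proposition~\ref{prop:transfer}.

The proof of that proposition splits a reduction after its last root
step, using induction on the prefix and repeating the construction in
the arguments. For metric convergence, this decomposition underlies the
mixed inductive and coinductive definition of infinitary rewriting by
Endrullis et al.\ \cite{EHHPS18}, which Cerda and Saurin \cite{CS26}
have generalised. We apply it to both models, with destructive
reductions as one more case.

Lemma~\ref{lem:pml} is classical \cite{Huet80,Terese}. Klop and de
Vrijer \cite{KV05} use parallel moves to study divergence in the metric
model. Lemma~\ref{lem:semi} is a form of the familiar continuity of
left-linear rewriting; see Kahrs \cite{Kahrs13} for a topological view
of infinitary rewriting. Lemma~\ref{lem:overlap} and the simulation in
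Proposition~\ref{prop:toP} correspond to the overlap and
indiscernibility properties of meaningless terms in \cite{KOV99}.

Related correspondences were established by Blom \cite{Blom04} and Bahr
\cite{Bahr18} for the lambda calculus, and by Bahr \cite{Bahr17} for
term graphs, where the proof again goes through residuals and
projections. Czajka \cite{Czajka20} has given a simpler, coinductive
proof of a different result, the confluence of B\"ohm reduction in the
infinitary lambda calculus.

\subsubsection*{Future Work}

We do not know whether a root count shortens the proofs for the lambda
calculus or for term graphs. In the first case the copies of a redex can
become nested, so that Lemma~\ref{lem:pml} would have to be replaced. In
the second, sharing obstructs the restriction to arguments in
Lemma~\ref{lem:restrict}.

\end{document}
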